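\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\pp{\mathfrak{p}}
\def\mm{\mathfrak{m}}
\def\uu{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fit}{Fit}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Nilpotent genus and pronilpotent completion]{Nilpotent quotients do not determine the pronilpotent completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely generated groups $G$ and $H$ have the same nilpotent genus if $G/\gamma_nG\cong H/\gamma_nH$ for all $n$. We show that their pronilpotent completions need not be isomorphic. A single genus can contain infinitely many hyperbolic, residually torsion-free nilpotent, one-relator groups with pairwise non-isomorphic completions. There are also examples among fundamental groups of closed orientable $3$-manifolds. The genus of $BS(1,-2)\times\mathbb Z$ contains residually nilpotent polycyclic groups of arbitrarily large Hirsch length, so neither polycyclicity nor Hirsch length is an invariant of the genus. On the other hand, the genus determines the completion when the first Betti number is at most one, and it determines whether a residually nilpotent group is solvable of finite rank.
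\end{abstract}

\maketitle

\section*{\bf Introduction}

Two finitely generated groups $G$ and $H$ are said to have the same {\it nilpotent genus} if their lower central quotients agree:
$$G/\gamma_nG\cong H/\gamma_nH \qquad\text{for all } n.$$
No compatibility between these isomorphisms is required. They can be chosen compatibly exactly when the pronilpotent completions
$$\widehat G=\varprojlim\ G/\gamma_nG \qquad\text{and}\qquad \widehat H=\varprojlim\ H/\gamma_nH$$
are isomorphic. The finite quotients of a finitely generated group determine its profinite completion \cite{DFPR}. This paper deals with two questions about the nilpotent analogue. Does the genus of $G$ determine $\widehat G$? Is every finitely generated residually nilpotent group in the genus of a polycyclic group polycyclic? We show that both answers are negative.

The examples depend on a way of passing from finite nilpotent quotients to infinite ones. It applies to groups that we call rationally free (Definition \ref{def_ratfree}). These include all finitely generated groups with first Betti number $b_1\leq1$. The statement is as follows (see Corollary \ref{cor_stable}).

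\medskip

\noindent{\bf Proposition.} {\it Let $G$ and $H$ be finitely generated and let $G$ be rationally free. Then $G*\ZZ$ and $H*\ZZ$ have the same nilpotent genus if and only if $G$ and $H$ have the same finite nilpotent quotients.}

\medskip

Put $c=xyx^{-1}y^{-1}$ and $w(x,y)=xcx^{-1}\cdot ycy^{-1}\cdot c^{-2}$. For positive integers $a,b$ prime to $3$ let
$$G_{a,b}=\langle x,y,e\mid e^3=w(x^a,y^b)\rangle.$$
Our main result concerns these one-relator groups (see Theorem \ref{th_onerel}).

\medskip

\noindent{\bf Theorem.} {\it The groups $G_{1,b}*\ZZ$ are hyperbolic and residually torsion-free nilpotent. They all have the same nilpotent genus, and no two of them have isomorphic pronilpotent completions.}

\medskip

\noindent Isomorphisms of completions are not assumed to be continuous. We also give two closed orientable $3$-manifolds whose fundamental groups have the same genus and different completions (Theorem \ref{th_manifolds}).

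For the second question consider the metabelian groups
$$P_d=\ZZ[t^{\pm1}]/(t^d+t+1)\rtimes\langle t\rangle,\qquad d\geq1,\quad d\not\equiv2\ ({\rm mod}\ 3).$$
The group $P_1$ is the Baumslag--Solitar group $BS(1,-2)$, which is not polycyclic. For $d\geq 3$ the group $P_d$ is polycyclic of Hirsch length $d+1$. We obtain the following (see Theorem \ref{th_polycyclic}).

\medskip

\noindent{\bf Theorem.} {\it The groups $P_d\times\ZZ$ are residually nilpotent. They all have the same nilpotent genus, and no two of them have isomorphic pronilpotent completions.}

\medskip

\noindent These groups have $b_1=2$ and are solvable of finite rank. Neither feature can be improved (see Propositions \ref{prop_b1} and \ref{prop_rank}).

\medskip

\noindent{\bf Proposition.} {\it Let $G$ and $H$ be finitely generated groups of the same nilpotent genus. If $b_1(G)\leq1$, then $\widehat G\cong\widehat H$. If $G$ is solvable of finite rank and $H$ is residually nilpotent, then $H$ is solvable of finite rank.}

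\medskip

Both questions belong to Baumslag's problem of deciding what residually nilpotent groups of one genus must have in common \cite{Baumslag67}, \cite{Baumslag05}. Bridson and Reid \cite{BridsonReid} showed that finite presentability, solvability of the conjugacy problem and finite generation of $H_2$ can vary within a genus. The genus of a free group does determine the completion, and this fact is used in the proof of the parafree conjecture by Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM}.

For polycyclic groups the following positive results are known. Baumslag, Mikhailov and Orr \cite{BMO} proved that the completion of a residually nilpotent metabelian polycyclic group is locally polycyclic. O'Sullivan \cite{OSullivan} extended this to further polycyclic groups. For those groups she also proved that a monomorphism inducing isomorphisms on all lower central quotients preserves the Hirsch length. Ionin and Mikhailov \cite{IoninMikhailov} proved that the completion of a polycyclic group determines its $H\ZZ$-length. To compare two groups by any of these results one needs compatible isomorphisms. Theorem \ref{th_polycyclic} shows that, for polycyclicity and Hirsch length, compatibility cannot be dropped. We know of no earlier pair of finitely generated groups with the same genus and different completions.

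Several ingredients have precedents. The comparison of isomorphism with local isomorphism for nilpotent groups goes back to Pickel \cite{Pickel}. That an extra factor $\ZZ$ can remove the difference was shown by Warfield \cite{Warfield} for groups with finite commutator subgroup, and Lemma \ref{lemma_semidirect} is the argument of \cite{Baumslag74}. Ivanov and Mikhailov \cite[\S4]{IvanovMikhailov} identify completions of torus bundle groups by rescaling generators by integers that are $p$-adic units, and we use this device in Lemma \ref{lemma_pro_p}. The analogous phenomenon for spaces with the same $n$-type for all $n$ was studied by Wilkerson \cite{Wilkerson} and by McGibbon and M\o ller \cite{McGibbonMoller}.

\section{\bf Alexander modules and completions}\label{sec_alexander}

Here we describe the invariant that will tell completions apart. All groups denoted by $G$ or $H$ in this paper are finitely generated.

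Write $L(G)$ for $H_1G$ modulo torsion. Let $\Lambda=\ZZ[L(G)]$ and let $I$ be its augmentation ideal. The Alexander module of $G$ is the finitely generated $\Lambda$-module
$$A(G)=\Lambda\otimes_{\ZZ[G]}{\rm Ker}(\ZZ[G]\to\ZZ).$$
For a $\Lambda$-module $M$, the group $\Hom_\Lambda(A(G),M)$ is the group $Z^1(G,M)$ of maps $D:G\to M$ with $D(gh)=D(g)+gD(h)$.

\begin{Definition}
A prime ideal $\pp\subset\Lambda$ is {\it visible} if $\pp+I\neq\Lambda$. We denote by $\kappa(\pp)$ the field of fractions of $\Lambda/\pp$ and put
$$d_G(\pp)=\dim_{\kappa(\pp)}Z^1(G,\kappa(\pp))=\dim_{\kappa(\pp)}\kappa(\pp)\otimes_\Lambda A(G).$$
\end{Definition}

\begin{Theorem}[{\cite[Th. 13.3]{Bousfield}}]\label{th_bousfield}
For a finitely generated group $G$ the natural map $G/\gamma_nG\to\widehat G/\gamma_n\widehat G$ is an isomorphism for every $n$.
\end{Theorem}

\begin{Proposition}\label{prop_invariant}
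Suppose that $\widehat G\cong\widehat H$ as abstract groups. Then there is an isomorphism $\alpha:L(G)\to L(H)$ such that
$$d_G(\pp)=d_H(\alpha(\pp))$$
for all visible primes $\pp$. Here $\alpha$ also denotes the induced isomorphism of group rings.
\end{Proposition}

\begin{proof}
By Theorem \ref{th_bousfield}, an isomorphism of the completions induces compatible isomorphisms $G/\gamma_nG\cong H/\gamma_nH$. For $n\geq2$ they all induce the same isomorphism $\alpha:L(G)\to L(H)$. We use it to identify the two group rings.

Let $M$ be a $\Lambda/I^n$-module, $n\geq1$. Elements of $Z^1(G,M)$ correspond to lifts of $G\to L(G)$ to $M\rtimes L(G)$. This group is nilpotent of class at most $n$, so every lift factors through $G/\gamma_{n+1}G$. The same holds for $H$. Thus $Z^1(G,M)\cong Z^1(H,M)$ naturally in $M$, which means that
$$A(G)/I^nA(G)\cong A(H)/I^nA(H).$$
Fitting ideals commute with change of rings. Therefore
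$$\Fit_jA(G)+I^n=\Fit_jA(H)+I^n\qquad\text{for all } j,n.$$
If $\pp$ is visible, Krull's intersection theorem in the noetherian domain $\Lambda/\pp$ gives $\bigcap_n(\pp+I^n)=\pp$. Hence $\pp$ contains $\Fit_jA(G)$ if and only if it contains $\Fit_jA(H)$. These two conditions say that $d_G(\pp)>j$ and $d_H(\pp)>j$, respectively.
\end{proof}

\section{\bf From finite quotients to nilpotent quotients}\label{sec_approx}

We write $G_p$ for the pro-$p$ completion of $G$. Two finitely generated groups have the same finite nilpotent quotients if and only if their pro-$p$ completions are isomorphic for all $p$ \cite{DFPR}. The abelianization of $G_p$ modulo torsion is $L(G)\otimes\ZZ_p$. Thus, once bases of $L(G)$ and $L(H)$ are fixed, an isomorphism $\theta_p:G_p\to H_p$ has a determinant
$$\det\theta_p\in\ZZ_p^\times.$$

We use the following standard facts about a finitely generated nilpotent group $N$ (see \cite{Segal}). It is residually finite and virtually torsion-free, and its profinite completion is $\prod_pN_p$. A subgroup whose image in $H_1N$ has finite index has finite index in $N$. The rational Malcev completion $N_\QQ$ is a uniquely divisible nilpotent group, of class at most that of $N$, and the kernel of $N\to N_\QQ$ is the torsion subgroup.

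\begin{Lemma}\label{lemma_roots}
Let $N$ be a finitely generated nilpotent group, let $U$ be a normal subgroup of finite index and let $m\geq1$. There is a normal subgroup $V\subseteq U$ of finite index in $N$ with the following property. For all $g\in N$ and $v\in V$ there is $u\in U$ such that
$$(gu)^m=g^mv.$$
\end{Lemma}

\begin{proof}
We use induction on the class, starting from the trivial group. Let $Z$ be the center of $N$. The $m$-th powers of elements of $Z\cap U$ form a subgroup $Z_0$ of finite index in $Z$. Since $N/Z_0$ is residually finite, there is a normal subgroup $U_1\subseteq U$ of finite index in $N$ with $U_1\cap Z\subseteq Z_0$. Apply the induction hypothesis to the image of $U_1$ in $N/Z$. Let $V$ be the intersection of $U_1$ with the preimage of the resulting subgroup.

For $g\in N$ and $v\in V$ we obtain $u_1\in U_1$ and $z\in Z$ with $(gu_1)^mz=g^mv$. Reducing modulo $U_1$ shows that $z\in U_1$. Hence $z=z_1^m$ for some $z_1\in Z\cap U$, and we take $u=u_1z_1$.
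\end{proof}

\begin{Proposition}\label{prop_approx}
Let $N$ and $N'$ be finitely generated nilpotent groups. Fix bases of $L(N)$ and $L(N')$, and lift the first one to $x_1,\dots,x_r\in N$. Assume the following.
\begin{enumerate}
\item For every prime $p$ there is an isomorphism $\theta_p:N_p\to N'_p$ with $\det\theta_p=1$.
\item Every $r$-tuple in $N'_\QQ$ is the image of $(x_1,\dots,x_r)$ under a homomorphism $N\to N'_\QQ$.
\end{enumerate}
Then $N\cong N'$.
\end{Proposition}

\begin{proof}
Let $\theta=\prod_p\theta_p$, an isomorphism of the profinite completions. It induces an epimorphism from $N$ to every finite quotient of $N'$.

Let $k$ be the order of the torsion subgroup of $H_1N'$. Choose a torsion-free normal subgroup $U$ of finite index in $N'$ whose image in $H_1N'$ lies in $kH_1N'$. Extend $x_1,\dots,x_r$ to a generating set of $N$ by elements $e_1,\dots,e_s$. The subgroup $\langle x_1,\dots,x_r\rangle$ has finite index, so there are $m\geq 1$ and words $W_j$ with
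$$e_j^m=W_j(x_1,\dots,x_r).$$
Let $V\subseteq U$ be given by Lemma \ref{lemma_roots} for $N'$, $U$ and $m$.

We first choose images for the $x_i$. The image of $V$ in $L(N')$ contains $qL(N')$ for some $q\geq1$. Choose elements of $N'$ that agree with the $\theta(x_i)$ both in $N'/V$ and in $L(N')/qL(N')$. By (1), their coordinates in $L(N')$ form a matrix of determinant $1$ modulo $q$. The map ${\rm SL}_r(\ZZ)\to{\rm SL}_r(\ZZ/q)$ is onto. So, after multiplying by suitable elements of $V$, we obtain $y_1,\dots,y_r\in N'$ that map to a basis of $L(N')$ and satisfy $y_i=\theta(x_i)$ in $N'/V$.

Next choose $g_j\in N'$ with $g_j=\theta(e_j)$ in $N'/V$. Then $W_j(y_1,\dots,y_r)\in g_j^mV$. By the choice of $V$, there are $e_j'\in g_jU$ such that
$$(e_j')^m=W_j(y_1,\dots,y_r).$$

We claim that $x_i\mapsto y_i$, $e_j\mapsto e'_j$ defines a homomorphism $f:N\to N'$. Let $R(x,e)=1$ be a relation of $N$. Modulo $U$ our assignment agrees with $\theta$, so $R(y,e')\in U$. By (2) there is a homomorphism $\psi:N\to N'_\QQ$ sending each $x_i$ to the image of $y_i$. Since $m$-th roots in $N'_\QQ$ are unique, $\psi(e_j)$ is the image of $e'_j$. Hence $R(y,e')$ is trivial in $N'_\QQ$, that is, it has finite order. As $U$ is torsion-free, $R(y,e')=1$.

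Let $C$ be the cokernel of $f_*:H_1N\to H_1N'$. The $y_i$ generate $L(N')$, so $C$ is a quotient of the torsion subgroup of $H_1N'$, and $kC=0$. Also $f(N)U=N'$, so $C=kC$. Thus $C=0$, and $f$ is onto because $N'$ is nilpotent.

Finally, $f$ induces an epimorphism between the profinite completions. These are isomorphic finitely generated profinite groups, and such groups are Hopfian. So the induced map is injective. Since $N$ is residually finite, $f$ is injective.
\end{proof}

\begin{Definition}\label{def_ratfree}
A group $G$ is {\it rationally free} if there are $x_1,\dots,x_r\in G$, mapping to a basis of $L(G)$, such that every $r$-tuple in every uniquely divisible nilpotent group is the image of $(x_1,\dots,x_r)$ under a homomorphism from $G$.
\end{Definition}

If $b_1(G)\leq 1$, then $G$ is rationally free: the required homomorphisms can be taken to factor through the cyclic group $L(G)$. If $G$ is rationally free, then so is $G*\ZZ$.

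\begin{Corollary}\label{cor_det}
Let $G$ be rationally free. Suppose that, for some bases of $L(G)$ and $L(H)$, there are isomorphisms $G_p\to H_p$ of determinant $1$ for all $p$. Then $G$ and $H$ have the same nilpotent genus.
\end{Corollary}

\begin{proof}
Changing both bases by the same matrix, we may assume that the basis of $L(G)$ is the one in Definition \ref{def_ratfree}. For $n\geq2$ apply Proposition \ref{prop_approx} to $N=G/\gamma_nG$ and $N'=H/\gamma_nH$. Condition (1) holds because $N_p$ is the quotient of $G_p$ by the closure of $\gamma_nG_p$. Condition (2) holds because every homomorphism $G\to N'_\QQ$ factors through $N$.
\end{proof}

\begin{Corollary}\label{cor_stable}
Let $G$ and $H$ be finitely generated groups.
\begin{enumerate}
\item Suppose that $G$ is rationally free. Then $G*\ZZ$ and $H*\ZZ$ have the same nilpotent genus if and only if $G$ and $H$ have the same finite nilpotent quotients.
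\item If $b_1(G)\leq1$ and $G$ and $H$ have the same finite nilpotent quotients, then $G\times\ZZ$ and $H\times\ZZ$ have the same nilpotent genus.
\end{enumerate}
\end{Corollary}

\begin{proof}
Suppose that $G$ and $H$ have the same finite nilpotent quotients. Choose isomorphisms $\theta_p:G_p\to H_p$ and put $\lambda_p=(\det\theta_p)^{-1}$. Let $z$ generate the extra factor $\ZZ$. The group $(G*\ZZ)_p$ is the free pro-$p$ product of $G_p$ and $\ZZ_p$, and $(G\times\ZZ)_p$ is their direct product. In both cases $\theta_p$, together with $z\mapsto z^{\lambda_p}$, defines an isomorphism of determinant $1$.

In case (1) we now apply Corollary \ref{cor_det}. In case (2) we have $b_1(H)\leq1$, so $H/\gamma_nH$ is virtually cyclic. The Malcev completions of the nilpotent quotients of $H\times\ZZ$ are therefore abelian. Condition (2) of Proposition \ref{prop_approx} is then satisfied by homomorphisms factoring through $L(G\times\ZZ)$, and that proposition applies.

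For the converse in (1), note that $|\Hom(G*\ZZ,Q)|=|\Hom(G,Q)|\cdot|Q|$ for a finite group $Q$. So $G$ and $H$ have equally many homomorphisms to each finite nilpotent group $Q$. By induction on $|Q|$ they have equally many epimorphisms to $Q$.
\end{proof}

\begin{Remark}
Part (2) can also be obtained by applying Warfield's theorem \cite{Warfield} to each lower central quotient.
\end{Remark}

\section{\bf What the nilpotent genus determines}\label{sec_positive}

The two results of this section limit the possible counterexamples. They are not used in Section \ref{sec_examples}.

\begin{Proposition}\label{prop_b1}
If $G$ and $H$ have the same nilpotent genus and $b_1(G)\leq1$, then $\widehat G\cong\widehat H$.
\end{Proposition}

\begin{proof}
The group $G/\gamma_nG$ is either finite or of the form $T\rtimes\langle t\rangle$, where $T$ is its finite torsion subgroup. In the second case an automorphism preserves $T$ and sends $t$ into $t^{\pm1}T$. So in both cases there are only finitely many automorphisms. The isomorphisms $G/\gamma_nG\to H/\gamma_nH$ therefore form an inverse system of non-empty finite sets, and its limit is non-empty.
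\end{proof}

A group has {\it rank} at most $\rho$ if each of its finitely generated subgroups can be generated by $\rho$ elements. The next proof passes to linear groups through the pro-$p$ completion, in the manner of Lubotzky and Mann \cite{LubotzkyMann}.

\begin{Proposition}\label{prop_rank}
Let $G$ be solvable of finite rank, and let $H$ be a residually nilpotent group of the same nilpotent genus. Then $H$ is solvable of finite rank.
\end{Proposition}

\begin{proof}
The nilpotent quotients of $H$ have bounded derived length, and their ranks are bounded by some $\rho$. Hence $H$ is solvable, and these quotients have bounded Hirsch length. So some factor $\gamma_mH/\gamma_{m+1}H$ has finite order $k$. All later factors are quotients of its tensor products with copies of $H_1H$, so they are annihilated by $k$. It follows that every non-trivial element of $\gamma_mH$ survives in a finite $p$-quotient of $H$ for some $p\mid k$. Thus $H$ embeds in the product of $H/\gamma_mH$ and its images in the groups $H_p$, $p\mid k$. It is enough to show that each of these images has finite rank, so we may assume that $H\subseteq H_p$.

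The pro-$p$ group $H_p$ is solvable and has finite rank. Every pro-$p$ group of finite rank embeds as a closed subgroup in some ${\rm GL}_s(\ZZ_p)$ \cite[Th. 7.19]{DDMS}. By the Lie--Kolchin theorem, an open normal subgroup of $H_p$ is triangularizable over a finite extension $K$ of $\QQ_p$. Let $H_0$ be its intersection with $H$, and let $U=[H_0,H_0]$. It remains to show that the unipotent group $U$ has finite rank. Note that $U$ is the normal closure in $H_0$ of a finite set. Since $H_0$ is normal of $p$-power index, its finite $p$-quotients are sections of finite $p$-quotients of $H$. So they have rank at most $\rho$.

Let $\uu$ be the Lie algebra over $K$ generated by $\log U$. The group $H_0$ acts triangularly on $\uu$, and it acts on $\uu/[\uu,\uu]$ through the abelian group $H_0/U$. Let $\chi:H_0\to K^\times$ be a character occurring in $\uu/[\uu,\uu]$. We claim that its values are algebraic over $\QQ$.

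Since $H_0/U$ is abelian, $\chi$ occurs as a one-dimensional quotient. Composing the quotient map with $\log$ gives a non-zero equivariant homomorphism $U\to K$. Its image $E$ is a finitely generated faithful module over the domain $D=\ZZ[\chi(H_0)]$. The values of $\chi$ lie in a pro-$p$ subgroup of $K^\times$, so they are congruent to $1$ modulo the maximal ideal of the valuation ring. Hence $p$ and the elements $\chi(h)-1$ generate a maximal ideal $\mm$ of $D$.

The quotient of $H_0$ by the preimage in $U$ of $pE+\mm^nE$ is a finitely generated nilpotent group. It contains the finite $p$-group $E/(pE+\mm^nE)$, which therefore embeds in a finite $p$-quotient of $H_0$. So this vector space has dimension at most $\rho$ for every $n$. By Nakayama's lemma $E_\mm/pE_\mm$ has finite length. As $E$ is faithful, $\mm$ is minimal over $p$, and so has height one. In a finitely generated domain of characteristic zero, the height of any maximal ideal is one more than the transcendence degree. This proves the claim.

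Every character occurring in $\uu$ is a product of characters occurring in $\uu/[\uu,\uu]$, so it also has algebraic values. Let $\mathcal A$ be the $\QQ$-algebra of operators on $\uu$ generated by $H_0$. It is finitely generated, and its strictly triangular elements form a nilpotent ideal $J$ of finite codimension. An ideal of finite codimension in a finitely generated algebra is finitely generated as a left ideal. So $J/J^2$ is finite-dimensional, and hence so are all $J^i/J^{i+1}$ and $\mathcal A$ itself. Consequently $U$ has a generating set whose logarithms span a finite-dimensional $\QQ$-space. This space generates a finite-dimensional nilpotent Lie algebra over $\QQ$. The exponential of that Lie algebra is a group of finite rank containing $U$.
\end{proof}

\section{\bf Examples of groups with the same nilpotent quotients and different completions}\label{sec_examples}

Recall that
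$$G_{a,b}=\langle x,y,e\mid e^3=w(x^a,y^b)\rangle,\qquad w(x,y)=xcx^{-1}\cdot ycy^{-1}\cdot c^{-2},$$
where $c=xyx^{-1}y^{-1}$. Throughout, $a,b,a',b'$ are positive integers prime to $3$. We have $H_1G_{a,b}=\ZZ^2\oplus\ZZ/3$, and we take $x,y$ as the basis of $L(G_{a,b})$.

\begin{Theorem}\label{th_onerel}
The groups $G_{a,b}$ and $G_{a,b}*\ZZ$ are hyperbolic and residually torsion-free nilpotent. Moreover:
\begin{enumerate}
\item All the groups $G_{a,b}*\ZZ$ have the same nilpotent genus.
\item If $ab=a'b'$, then $G_{a,b}$ and $G_{a',b'}$ have the same nilpotent genus.
\item If $\ZZ/a\oplus\ZZ/b\not\cong\ZZ/a'\oplus\ZZ/b'$, then $G_{a,b}$ and $G_{a',b'}$ have non-isomorphic pronilpotent completions, and so do $G_{a,b}*\ZZ$ and $G_{a',b'}*\ZZ$.
\end{enumerate}
\end{Theorem}

In particular, $G_{1,4}$ and $G_{2,2}$ form an example with three generators, one relator and $b_1=2$.

\begin{Theorem}\label{th_polycyclic}
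For $d\geq1$ with $d\not\equiv2\ ({\rm mod}\ 3)$ let
$$M_d=\ZZ[t^{\pm1}]/(t^d+t+1),\qquad P_d=M_d\rtimes\langle t\rangle.$$
The groups $P_d\times\ZZ$ are residually nilpotent, have the same nilpotent genus, and have pairwise non-isomorphic pronilpotent completions. For $d\geq3$ the group $P_d\times\ZZ$ is polycyclic of Hirsch length $d+2$, while $P_1\times\ZZ\cong BS(1,-2)\times\ZZ$ is not polycyclic.
\end{Theorem}

\begin{Theorem}\label{th_manifolds}
Let $B=\left(\begin{smallmatrix}0&-1\\1&-3\end{smallmatrix}\right)$. For $i=1,2$ let $Y_i$ be the connected sum of $S^1\times S^2$ and the torus bundle over the circle with monodromy $B^i$. Then $\pi_1Y_1$ and $\pi_1Y_2$ are residually nilpotent, have the same nilpotent genus, and have non-isomorphic pronilpotent completions.
\end{Theorem}

The proofs are assembled from the next five lemmas. The first two concern the groups $G_{a,b}$.

\begin{Lemma}\label{lemma_pro_p}
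The group $G_{a,b}$ is rationally free. For every prime $p$ there is an isomorphism $(G_{a,b})_p\to(G_{a',b'})_p$ whose determinant is $1$ if $p\neq3$, and is $a'b'/ab$ if $p=3$.
\end{Lemma}

\begin{proof}
Let $Q$ be a group in which every element has a unique cube root. Then a homomorphism $G_{a,b}\to Q$ amounts to an arbitrary choice of images for $x$ and $y$. Taking $Q$ uniquely divisible and nilpotent gives the first assertion. Taking $Q$ to be a finite $p$-group with $p\neq3$ shows that $(G_{a,b})_p$ is the free pro-$p$ group on $x,y$. This settles the case $p\neq3$.

Consider the homomorphism
$$G_{1,1}\longrightarrow G_{a,b},\qquad x\mapsto x^a,\quad y\mapsto y^b,\quad e\mapsto e.$$
In a finite $3$-group $Q$ the $a$-th and $b$-th power maps are bijections. So the induced map $\Hom(G_{a,b},Q)\to\Hom(G_{1,1},Q)$ is a bijection. Hence we get an isomorphism $(G_{1,1})_3\to(G_{a,b})_3$, and its determinant is $ab$. Compose its inverse with the corresponding isomorphism for $a',b'$.
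\end{proof}

Put $\sigma_a(x)=1+x+\dots+x^{a-1}$. Let $D$ be a crossed homomorphism from the free group on $x,y$ to a $\ZZ[x^{\pm1},y^{\pm1}]$-module. Then
$$D(c)=(1-y)D(x)+(x-1)D(y).$$
Since $c$ acts trivially, $D(w)=(x+y-2)D(c)$. Substituting $x^a,y^b$ for $x,y$ gives
\begin{equation}\label{eq_fox}
D(w(x^a,y^b))=(x^a+y^b-2)\,\sigma_a(x)\sigma_b(y)\big((1-y)D(x)+(x-1)D(y)\big).
\end{equation}

\begin{Lemma}\label{lemma_primes_onerel}
Let $\Gamma$ be $G_{a,b}$ or $G_{a,b}*\ZZ$. Among the visible primes $\pp$ with $d_\Gamma(\pp)>b_1(\Gamma)$ there is a smallest one, namely
$$\pp_{a,b}=(3,\ x^a+y^b+1).$$
\end{Lemma}

\begin{proof}
The group $\Gamma$ has $b_1(\Gamma)+1$ generators and one relator, and $e$ is trivial in $L(\Gamma)$. So $Z^1(\Gamma,\kappa(\pp))$ is the space of solutions of the single linear equation
$$3D(e)=D(w(x^a,y^b))$$
in $b_1(\Gamma)+1$ unknowns, with right-hand side given by \eqref{eq_fox}. Thus $d_\Gamma(\pp)>b_1(\Gamma)$ if and only if all coefficients of this equation lie in $\pp$. This holds whenever $\pp\supseteq\pp_{a,b}$.

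Conversely, let $\pp$ be a visible prime containing the coefficients. Then $3\in\pp$, and visibility forces $\pp\subseteq(3)+I$. Modulo this maximal ideal $\sigma_a(x)\sigma_b(y)\equiv ab\not\equiv0$. So $\pp$ contains either $x^a+y^b-2$, or both $x-1$ and $y-1$. The second alternative implies the first. Hence $\pp\supseteq\pp_{a,b}$.

The polynomial $y^b+1$ is square-free over $\FF_3$. So $x^a+y^b+1$ is irreducible over $\FF_3$ by Eisenstein's criterion, and $\pp_{a,b}$ is prime. It is visible because it lies in $(3)+I$.
\end{proof}

For a finitely generated $\ZZ[t^{\pm1}]$-module $M$ put $P(M)=M\rtimes\langle t\rangle$. Then
\begin{equation}\label{eq_lcs}
\gamma_{n+1}P(M)=(t-1)^nM,\qquad n\geq1.
\end{equation}
All modules below have finite $M/(t-1)M$, so that $L(P(M))=\langle t\rangle$ and $b_1(P(M))=1$.

\begin{Lemma}\label{lemma_semidirect}
Suppose that for every $n\geq1$ there is an isomorphism of finite abelian groups $M/(t-1)^nM\cong M'/(t-1)^nM'$ under which the two actions of $t$ generate the same group of automorphisms. Then $P(M)$ and $P(M')$ have the same finite nilpotent quotients.
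\end{Lemma}

\begin{proof}
Fix $n$, identify the two finite groups with $T$, and denote the two automorphisms by $\sigma$ and $\tau$. Then $\sigma=\tau^k$ with $k$ prime to the order of $\tau$. Lift the residue of $k$ modulo this order to a unit $\lambda$ of the ring $\overline\ZZ=\prod_p\ZZ_p$. The identity of $T$ and multiplication by $\lambda$ define an isomorphism
$$T\rtimes_\sigma\overline\ZZ\longrightarrow T\rtimes_\tau\overline\ZZ.$$
By \eqref{eq_lcs}, these groups are the profinite completions of $P(M)/\gamma_{n+1}$ and $P(M')/\gamma_{n+1}$.
\end{proof}

\begin{Lemma}\label{lemma_Md}
Let $d\not\equiv2\ ({\rm mod}\ 3)$. Then $M_d$ is a domain and $\dim_\QQ M_d\otimes\QQ=d$. For $n\geq1$ the ring $M_d/(t-1)^nM_d$ is isomorphic to $\ZZ/3^n$, and $t$ generates its group of units congruent to $1$ modulo $3$.
\end{Lemma}

\begin{proof}
We have $M_1=\ZZ[1/2]$, with $t=-1/2$. For the other values of $d$ the polynomial $t^d+t+1$ is irreducible by a theorem of Selmer \cite{Selmer}. This gives the first assertion.

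Put $s=t-1$. Then $M_d/sM_d=\FF_3$. Since $M_d$ is a domain and $s\neq0$, the ring $R=M_d/s^nM_d$ is local of order $3^n$, with maximal ideal $sR$. The defining relation has the form
$$3+s\,(d+1+s\,g(s))=0,\qquad g\in\ZZ[s].$$
The factor in parentheses is a unit of $R$, because $3\nmid d+1$. Hence $sR=3R$ and $R/3R=\FF_3$. So $R$ is additively generated by $1$, that is, $R=\ZZ/3^n$. Finally, $t=1+3u$ for a unit $u$, and any such element generates the cyclic group $1+3\ZZ/3^n\ZZ$.
\end{proof}

\begin{Lemma}\label{lemma_primes_semidirect}
Suppose that the annihilator of $M$ is a prime ideal $(f)$ of $\ZZ[t^{\pm1}]$ with $|f(1)|>1$. Let $z$ generate an extra factor $\ZZ$, and let $\Lambda=\ZZ[t^{\pm1},z^{\pm1}]$.
\begin{enumerate}
\item For $\Gamma=P(M)*\ZZ$, the smallest visible prime with $d_\Gamma(\pp)>2$ is $(f)$.
\item For $\Gamma=P(M)\times\ZZ$, the smallest visible prime with $I\not\subseteq\pp$ and $d_\Gamma(\pp)>1$ is $(f,z-1)$.
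\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\kappa=\kappa(\pp)$. In case (1) a crossed homomorphism is given by arbitrary values on $t$ and $z$ together with a $\ZZ[t^{\pm1}]$-linear map $M\to\kappa$. A non-zero map of this kind exists if and only if $f\in\pp$.

In case (2) we have $\Gamma=M\rtimes\ZZ^2$ with $z$ acting trivially, so
$$Z^1(\Gamma,\kappa)=Z^1(\ZZ^2,\kappa)\oplus\Hom_\Lambda(M,\kappa).$$
If $I\not\subseteq\pp$, the first summand is one-dimensional. The second is non-zero if and only if $\pp$ contains the annihilator $(f,z-1)$ of $M$.

The ideals $(f)$ and $(f,z-1)$ are prime. They do not contain $t-1$ because $f$ is a non-unit with $f(1)\neq0$, and they are visible because $f(1)\neq\pm1$.
\end{proof}

\subsection*{Proof of Theorem \ref{th_onerel}}
Let $F$ be the free group on $x,y$ or on $x,y,z$, and put $v=w(x^a,y^b)$. We first check that $v$ is not a proper power. If $v=u^k$ with $k\geq1$, then $u\in[F,F]$, because $v\in[F,F]$. So $D(v)=kD(u)$ for every crossed homomorphism $D:F\to\ZZ[L(F)]$. Take $D(x)=1$ and $D(y)=0$. By \eqref{eq_fox}, $D(v)$ is then a product of primitive integer polynomials, hence is primitive. So $k=1$.

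Our groups are the amalgamated products $F*_{v=e^3}\langle e\rangle$, and $\langle v\rangle$ is a maximal cyclic, hence malnormal, subgroup of $F$. An amalgam of two hyperbolic groups over a cyclic subgroup that is malnormal in one of them is hyperbolic \cite{KharlampovichMyasnikov}. The amalgam $F*_{v=e^3}\langle e\rangle$ embeds in the free $\QQ$-group on a basis of $F$, which is built from $F$ by successive amalgamations with copies of $\QQ$ along maximal cyclic subgroups \cite{Baumslag60}. Free $\QQ$-groups are residually torsion-free nilpotent by a theorem of Jaikin-Zapirain \cite{Jaikin}. This proves the first sentence of the theorem.

Assertion (1) follows from Lemma \ref{lemma_pro_p} and Corollary \ref{cor_stable}(1). Assertion (2) follows from Lemma \ref{lemma_pro_p} and Corollary \ref{cor_det}.

For (3), let $\Gamma,\Gamma'$ be either of the two pairs, and suppose that $\widehat\Gamma\cong\widehat{\Gamma'}$. Take $\alpha:L(\Gamma)\to L(\Gamma')$ as in Proposition \ref{prop_invariant}. It preserves augmentation ideals, and hence visibility. By Lemma \ref{lemma_primes_onerel} we get $\alpha(\pp_{a,b})=\pp_{a',b'}$. The units of $\FF_3[L(\Gamma')]$ are the elements $\pm g$ with $g\in L(\Gamma')$. So in this ring
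$$\alpha(x)^a+\alpha(y)^b+1=\pm g\,(x^{a'}+y^{b'}+1)$$
for some $g$. The ratios of the three monomials on the left generate $\alpha(\langle x^a,y^b\rangle)$. The ratios of those on the right generate $\langle x^{a'},y^{b'}\rangle$. Hence $\alpha$ induces an isomorphism
$$L(\Gamma)/\langle x^a,y^b\rangle\cong L(\Gamma')/\langle x^{a'},y^{b'}\rangle.$$
Comparing torsion subgroups gives $\ZZ/a\oplus\ZZ/b\cong\ZZ/a'\oplus\ZZ/b'$. \hfill$\square$

\subsection*{Proof of Theorem \ref{th_polycyclic}}
By Lemma \ref{lemma_Md}, $t-1$ is a non-unit of the noetherian domain $M_d$. So $\bigcap_n(t-1)^nM_d=0$, and $P_d\times\ZZ$ is residually nilpotent by \eqref{eq_lcs}. For $d\geq3$ the polynomial $t^d+t+1$ is monic with constant term $1$, so $M_d\cong\ZZ^d$ as a group. Thus $P_d\times\ZZ$ is polycyclic of Hirsch length $d+2$. The group $M_1=\ZZ[1/2]$ is not finitely generated, and $t^{-1}$ acts on it by $-2$. So $P_1\cong BS(1,-2)$, and $P_1\times\ZZ$ is not polycyclic.

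By Lemmas \ref{lemma_semidirect} and \ref{lemma_Md}, all the groups $P_d$ have the same finite nilpotent quotients. By Corollary \ref{cor_stable}(2), the groups $P_d\times\ZZ$ have the same nilpotent genus.

Suppose that $P_d\times\ZZ$ and $P_{d'}\times\ZZ$ have isomorphic completions. By Proposition \ref{prop_invariant} and Lemma \ref{lemma_primes_semidirect}(2), an automorphism of $\ZZ[t^{\pm1},z^{\pm1}]$ takes $(t^d+t+1,z-1)$ to $(t^{d'}+t+1,z-1)$. So the rings $M_d$ and $M_{d'}$ are isomorphic, and tensoring with $\QQ$ gives $d=d'$. \hfill$\square$

\subsection*{Proof of Theorem \ref{th_manifolds}}
Let $M=\ZZ[t]/(t^2+3t+1)$, on which $t$ acts by the matrix $B$. Let $M'$ be the same abelian group with $t$ acting by $B^2$. Then
$$\pi_1Y_1=P(M)*\ZZ,\qquad \pi_1Y_2=P(M')*\ZZ.$$
In the domain $M$ we have $(t+1)(t+2)=1$. Hence $(B^2-1)^nM=(B-1)^nM$ for all $n$. These subgroups have index $5^n$ and trivial intersection. On each quotient $B$ acts unipotently, so its order there is a power of $5$. It follows that $P(M)$ and $P(M')$ are residually finite $5$-groups. This property passes to free products \cite{Gruenberg}, so both fundamental groups are residually nilpotent.

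Since $B$ has odd order on $M/(B-1)^nM$, the automorphisms $B$ and $B^2$ of this quotient generate the same group. Lemma \ref{lemma_semidirect} and Corollary \ref{cor_stable}(1) now show that $\pi_1Y_1$ and $\pi_1Y_2$ have the same nilpotent genus.

The annihilators of $M$ and $M'$ are generated by the irreducible polynomials $t^2+3t+1$ and $t^2-7t+1$, whose values at $1$ are $5$ and $-5$. Suppose that the completions are isomorphic. By Proposition \ref{prop_invariant} and Lemma \ref{lemma_primes_semidirect}(1), there are an automorphism $\alpha$ of $\ZZ^2=\langle t,z\rangle$ and an element $g\in\ZZ^2$ with
$$\alpha(t)^2+3\alpha(t)+1=\pm g\,(t^2-7t+1)$$
in $\ZZ[\ZZ^2]$. The right-hand side has a coefficient $\pm7$ and the left-hand side does not, a contradiction. \hfill$\square$

\end{document}
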